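\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=70pt]{geometry}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mn}{M${}^\natural$}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\poly}{poly}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Optimal matroid bases with interaction costs:\\ A complexity dichotomy and a value-independent algorithm for M-convex intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iwamasa and Takazawa showed how to minimize a sum of valuated matroids or M-convex functions under a cost or a cardinality constraint on the intersection of their arguments. Their algorithms need sign conditions on the cost, and the one for M-convex functions is weakly polynomial.

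We extend their theorem to arbitrary families of interaction costs and prove a dichotomy. The problem is polynomially solvable if the interaction costs become \Mn-convex after negating some of the arguments. Otherwise it needs exponentially many oracle calls. We deduce a complete classification of the problems with intersection costs and cardinality constraints, which settles the case they left open. On the tractable side, we give a combinatorial algorithm for M-convex intersection whose running time does not depend on the function values and is linear in the logarithm of the domain size. This logarithmic factor is necessary. For two linear matroids with modular costs and no cardinality constraint, we remove the sign condition altogether.
\end{abstract}

\section{Introduction}\label{sec:intro}

Choosing several matroid bases while controlling their overlap is a basic task in recoverable robust optimization and in congestion games. Lendl, Peis, and Timmermans~\cite{LPT} solved it for two matroids with modular costs and a prescribed size of the intersection. Iwamasa and Takazawa~\cite{IT} placed the task in discrete convex analysis~\cite{Mur} and allowed nonlinear costs.

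Let $\chi_v$ be the $v$-th unit vector, and put $d_{uv}:=\chi_v-\chi_u$. A function $f\colon\Z^V\to\R\cup\{+\infty\}$ with nonempty effective domain $\dom f$ is \emph{M-convex} if, for all $x,y\in\dom f$ and all $v$ with $x(v)>y(v)$, some $u$ with $x(u)<y(u)$ satisfies
\begin{equation}\label{eq:exc}
f(x)+f(y)\ge f(x+d_{vu})+f(y-d_{vu}).
\end{equation}
The coordinate sum is constant on $\dom f$ and is called the \emph{rank}. If $\dom f\subseteq\{0,1\}^V$, then $f$ is a \emph{valuated matroid}. A function $g$ is \emph{\Mn-convex} if it becomes M-convex when we append a variable equal to minus the sum of the others.

Let $f_1,\dots,f_n$ be M-convex functions with domains in $\Z_+^V$ and ranks at most $r$, and let $w\in\R^V$. Write $x_\wedge$ for the componentwise minimum of $x_1,\dots,x_n$, and $|x_\wedge|$ for its coordinate sum. For ${\bowtie}\in\{\le,\ge,=\}$, consider
\[
({\rm M}^n_{\bowtie}(w))\qquad
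\begin{array}{ll}
\text{Minimize}&\displaystyle\sum_{i=1}^n f_i(x_i)+\langle w,x_\wedge\rangle\\
\text{subject to}&|x_\wedge|\bowtie k.
\end{array}
\]
The symbol $*$ in place of $\bowtie$ means that there is no constraint. When the $f_i$ are valuated matroids, $x_\wedge$ is the intersection of $n$ sets, and we write $({\rm V}^n_{\bowtie}(w))$.

The main theorem of Iwamasa and Takazawa~\cite[Theorem~1]{IT} gives
\begin{itemize}
\item strongly polynomial algorithms for $({\rm V}^2_=(0))$, for $({\rm V}^2_\ge(0))$, for $({\rm V}^n_*(w))$ with $w\ge0$, and for the variant $({\rm V}^n_{\mathcal I})$ in which the intersection must be independent in a matroid;
\item a weakly polynomial algorithm for $({\rm M}^2_\ge(w))$ with $w\le0$.
\end{itemize}
They prove that $({\rm V}^3_*(w))$ and $({\rm M}^2_\ge(w))$ are NP-hard for general $w$. They leave open the complexity of $({\rm V}^2_=(w))$, their problem $({\rm V}_{=k}(w))$, and even that of $({\rm V}^2_*(w))$ with modular costs on matroid bases. To our knowledge these questions have remained open.

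Our aim is to find the exact range of this theorem. An \emph{interaction function} is a function $g\colon(\Z^U)^n\to\R\cup\{+\infty\}$, for some nonempty finite set $U$, whose domain is a nonempty finite set of nonnegative vectors. Let $\Gamma$ be any set of interaction functions with the same $n$. An instance of the next problem consists of $f_1,\dots,f_n$, a partition of $V$ into blocks $U_1,\dots,U_l$, and a copy $g_j$ of a member of $\Gamma$ on each block:
\[
({\rm M}(\Gamma))\qquad\text{Minimize}\quad\sum_{i=1}^n f_i(x_i)+\sum_{j=1}^l g_j(x_1|_{U_j},\dots,x_n|_{U_j}).
\]
For $\sigma\in\{\pm1\}^n$, put $g^\sigma(x_1,\dots,x_n):=g(\sigma_1x_1,\dots,\sigma_nx_n)$. We call $\Gamma$ \emph{twisted \Mn-convex} if there is one $\sigma$ such that $g^\sigma$ is \Mn-convex for all $g\in\Gamma$.

Let $m=n|V|$. Let $L\ge1$ be a given upper bound on the coordinates of all domains, and let $\gamma\ge m$ bound the time for evaluating all the functions at a point. Our main result is the following dichotomy.

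\begin{theorem}\label{thm:main}
Let $\Gamma$ be a set of interaction functions.
\begin{enumerate}
\item[{\rm(1)}] If $\Gamma$ is twisted \Mn-convex, then $({\rm M}(\Gamma))$ can be solved in $O(\gamma\,m^7\log m\,\log(mL))$ time, for arbitrary real function values.
\item[{\rm(2)}] Otherwise every algorithm for $({\rm M}(\Gamma))$, even a bounded-error randomized one, needs $2^{\Omega(|V|)}$ evaluations. The problem is also NP-hard if $\Gamma$ is rational-valued. Both statements hold when each $f_i$ is linear on its domain and $L$ is a constant.
\end{enumerate}
\end{theorem}

Part~(1) covers every problem in \cite[Theorem~1]{IT} except $({\rm V}^2_=(0))$. Together with that case, Theorem~\ref{thm:main} classifies all the problems $({\rm V}^n_{\bowtie}(w))$ and $({\rm M}^n_{\bowtie}(w))$. Below, $\R_+$ and $\R_-$ are the nonnegative and nonpositive reals.

\begin{theorem}\label{thm:table}
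Fix $n\ge2$ and a nonempty set $W\subseteq\R$, and allow the instances with $w\in W^V$. In the cases listed below, the problem can be solved in $O(\gamma\poly(|V|)\log(r+2))$ time.
\begin{center}\small
\begin{tabular}{l|c|c|c|c}
&$*$&$\le$&$\ge$&$=$\\\hline
${\rm V}$, $n=2$&$W\subseteq\R_+$ or $W\subseteq\R_-$&$W\subseteq\R_+$ or $|W|=1$&$W\subseteq\R_-$ or $|W|=1$&$|W|=1$\\
${\rm V}$, $n\ge3$&$W\subseteq\R_+$&$W\subseteq\R_+$&never&never\\
${\rm M}$, $n=2$&$W\subseteq\R_-$&never&$W\subseteq\R_-$&never\\
${\rm M}$, $n\ge3$&$W=\{0\}$&never&never&never
\end{tabular}
\end{center}
In every other case it needs $2^{\Omega(|V|)}$ evaluations, and it is NP-hard if $W$ consists of rationals.
\end{theorem}

In particular, $({\rm V}^2_=(w))$ is intractable as soon as two different weights are allowed, and $({\rm V}^2_*(w))$ is intractable as soon as both signs are. This answers the questions of~\cite{IT}.

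The weakly polynomial part of \cite[Theorem~1]{IT} rests on the M-convex submodular flow algorithms of Iwata and Shigeno~\cite{IS} and of Iwata, Moriguchi, and Murota~\cite{IMM}. Those algorithms treat integer-valued functions, and their bounds involve both $\log L$ and $\log K$, where $K$ measures the function values. We remove $K$ and obtain the optimal dependence on the rank.

\begin{theorem}\label{thm:log}
Problem $({\rm M}^2_\ge(w))$ with $w\le0$ can be solved in $O(\gamma|V|^7\log|V|\log(|V|r))$ time. Every deterministic algorithm for it needs at least $(|V|-1)\log_2(1+\lfloor r/(|V|-1)\rfloor)$ evaluations. Hence its oracle complexity is $\Theta(\log r)$ for each fixed $|V|\ge2$, and there is no strongly polynomial algorithm in the value oracle model.
\end{theorem}

We comment on earlier work and on the ideas that we borrow.
\begin{itemize}
\item Twisted \Mn-convexity is known from the theory of substitutes and complements~\cite{SY,IkT}. The closest dichotomy that we know is that of Feder and Ford~\cite{FF} for bipartite Boolean constraint satisfaction, which concerns feasibility and delta-matroids. Our hard instances use the matroids of Lov\'asz~\cite{Lov} and Jensen and Korte~\cite{JK} for matroid parity.
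\item Raising a potential on a cut while moving a base across it is the mechanism of capacity scaling~\cite{FIM,IMM}. Our algorithm chooses the cut at a gap of the sorted discrepancy and reads the step length from a single function difference. This avoids any search over function values.
\item Cutting-plane methods for convex functions with integral minimizers~\cite{Jia} might offer another, noncombinatorial, way to remove $K$. We do not know a statement of this in the literature. We also do not claim a better power of the dimension than~\cite{IMM}.
\end{itemize}

Section~\ref{sec:prel} collects known facts. Section~\ref{sec:alg} gives the algorithm for M-convex intersection, and Section~\ref{sec:red} reduces the tractable problems to it. Section~\ref{sec:hard} proves the hardness results. Section~\ref{sec:app} treats linear matroids and congestion games, and Section~\ref{sec:disc} lists what remains open.

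\section{Preliminaries}\label{sec:prel}

Functions are given by value oracles, together with one point of each domain. Additions, subtractions, comparisons, and multiplications by integers have unit cost. In NP-hardness statements, the oracles are replaced by polynomial-time evaluation procedures. We write $x(S)=\sum_{v\in S}x(v)$ and $t^+=\max\{t,0\}$, componentwise for vectors. A vector $p$ is identified with the linear function $\langle p,\cdot\rangle$. A set is M-convex or \Mn-convex if its $\{0,+\infty\}$-valued indicator function is. A \emph{root} is a vector $\pm\chi_v$, or $d_{uv}$ with $u\ne v$.

\begin{lemma}[{\cite[Sections 6.4 and 9.6]{Mur}, \cite{Mur21}}]\label{lem:op}
M-convexity and \Mn-convexity are preserved by the following operations, provided that the result has nonempty domain and never equals $-\infty$: adding a linear function, translation, the reflection $x\mapsto-x$, restriction to a box, direct sum, infimal convolution, splitting a variable into a sum of variables, and aggregating variables into their sum. Passing to the set of minimizers also preserves both properties.
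\end{lemma}

\begin{lemma}\label{lem:known}
Let $f$ and $g$ be M-convex functions on $\Z^U$ with equal ranks and with domains in $[-L,L]^U$, where $|U|=m$ and $L\ge2$.
\begin{enumerate}
\item[{\rm(1)}] {\rm\cite{Shi,Tam}} A minimizer of $f$ can be found with $O(m^3\log L)$ evaluations and operations.
\item[{\rm(2)}] {\rm(Successive shortest paths~\cite{MM}, \cite[Section 10.4]{Mur})} Suppose that we are given $p\in\R^U$, a minimizer $x$ of $f-p$, and a minimizer $y$ of $g+p$. Then, with $O(m^2\|x-y\|_1)$ evaluations and operations, we can find a minimizer of $f+g$ or detect that $\dom f\cap\dom g=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:char}
\begin{enumerate}
\item[{\rm(1)}] {\rm(Tomizawa; see \cite[Section 17]{Fuj} and \cite[Chapter 4]{Mur})} If all edges of an integral polytope are parallel to roots, then its integer points form an \Mn-convex set.
\item[{\rm(2)}] {\rm\cite[Theorem 6.30]{Mur}} A function $g$ with nonempty finite domain is \Mn-convex if the minimizers of $g-p$ form an \Mn-convex set for every $p$.
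\end{enumerate}
\end{lemma}

\section{Solving M-convex intersection via scaling on cuts}\label{sec:alg}

This section proves the following theorem.

\begin{theorem}\label{thm:int}
Let $f$ and $g$ be real-valued M-convex functions on $\Z^U$ with domains in $[-L,L]^U$, where $m=|U|\ge2$ and $L\ge2$. In $O(\gamma\,m^7\log m\log L)$ time we can find a minimizer of $f+g$ or detect that $\dom f\cap\dom g=\emptyset$.
\end{theorem}

\subsection{Long steps}

Call an M-convex function \emph{strict} if $u$ can be chosen so that \eqref{eq:exc} is strict whenever $x(v)\ge y(v)+2$. Reflection and the addition of linear functions preserve strictness. In this subsection, $h$ is a strict M-convex function on $\Z^E$ with finite domain, and $N=|E|$. The first lemma adapts the proof of the M-proximity theorem of Moriguchi, Murota, and Shioura~\cite{MMS}.

\begin{lemma}\label{lem:descent}
Let $y$ minimize $h$, let $x\in\dom h$, and let $x(v)>y(v)$. There are integers $t_u$ $(u\ne v)$ with $0\le t_u\le(y(u)-x(u))^+$ and $\sum_u t_u=x(v)-y(v)-1$ such that, for each $u$,
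\[
h(x)>h(x+d_{vu})>\dots>h(x+t_ud_{vu}).
\]
\end{lemma}
\begin{proof}
Put $x^0=x$. While $x^{i-1}(v)\ge y(v)+2$, apply the strict exchange to $x^{i-1}$ and $y$ at $v$. Since $y$ is a minimizer, we obtain $u_i$ with $x^{i-1}(u_i)<y(u_i)$ such that $x^i:=x^{i-1}+d_{vu_i}$ satisfies $h(x^i)<h(x^{i-1})$. Let $t_u$ count the indices $i$ with $u_i=u$. These numbers have the stated bounds and sum.

Fix $u$ with $t_u\ge1$, and let $j$ be the last index with $u_j=u$. Let $0\le t<t_u$, and assume inductively that $x':=x+td_{vu}\in\dom h$. We have $x^j(u)>x'(u)$, and $v$ is the only coordinate in which $x^j$ can be smaller than $x'$. The exchange at $u$ therefore gives $h(x^j)+h(x')\ge h(x^{j-1})+h(x'+d_{vu})$. Hence $h(x'+d_{vu})<h(x')$.
\end{proof}

In particular, two minimizers of $h$ differ by at most one in each coordinate. For $x\in\dom h$, an integer $\delta\ge1$, and $u\ne v$, define the slope at the far end of a long step by
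\[
s_\delta(h,x;u,v):=h(x+\delta d_{uv})-h(x+(\delta-1)d_{uv}).
\]
Its value is $+\infty$ if $x+\delta d_{uv}\notin\dom h$. Otherwise it is finite, since \eqref{eq:exc} puts the whole step in $\dom h$.

\begin{lemma}\label{lem:slope}
Let $y$ minimize $h$, and let $x\in\dom h$.
\begin{enumerate}
\item[{\rm(1)}] If $s_\delta(h,x;u,v)\ge0$ for all $u\ne v$, then $\|x-y\|_\infty\le N\delta$.
\item[{\rm(2)}] If $s_\delta(h,x;u,v)\le0$ for some $u\ne v$, then $\|x-y\|_1\ge\delta-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In Lemma~\ref{lem:descent} every $t_u$ is at most $\delta-1$, so $x(v)-y(v)\le(N-1)(\delta-1)+1\le N\delta$. The same argument for the reflection of $h$ bounds $y(v)-x(v)$.

(2) Put $x'=x+\delta d_{uv}$. If $x'(v)\le y(v)$, the claim is clear. Otherwise apply Lemma~\ref{lem:descent} to $x'$ and $v$. Since $h(x'+d_{vu})\ge h(x')$, we have $t_u=0$. Thus
\[
x(v)+\delta-y(v)-1\le\sum_{e\ne u,v}(y(e)-x(e))^+,
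\]
and the claim follows.
\end{proof}

The next procedure is a variant of the scaling algorithms of Shioura~\cite{Shi} and Tamura~\cite{Tam}.

\begin{lemma}\label{lem:refine}
There is a procedure ${\rm Refine}(h,x,\Delta,\eta)$, for $x\in\dom h$ and positive integers $\Delta,\eta$, with the following property. It uses $O(N^3\log(2+\Delta/\eta))$ evaluations, and it returns $x'\in\dom h$ such that $\|x'-y\|_1\le2N^2\eta$ for every minimizer $y$ with $\|x-y\|_\infty\le\Delta$.
\end{lemma}
\begin{proof}
A \emph{round} with step $\alpha$ does the following $N$ times in a row for each $u\in E$ in turn: choose $v\in E$ minimizing $h(x+\alpha d_{uv})$, where $v=u$ is allowed, and replace $x$ by $x+\alpha d_{uv}$. A round uses $N^3$ evaluations.

Just after such a replacement we have
\begin{equation}\label{eq:cut}
x(v)\le y(v)+N\alpha.
\end{equation}
Indeed, otherwise Lemma~\ref{lem:descent} gives $e$ with $t_e\ge\alpha$. Then $h(x+\alpha d_{ve})<h(x)$, so $e$ would have been a better choice than $v$.

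Suppose that all coordinates of $x-y$ are at most $2N\alpha$ before the round. By \eqref{eq:cut}, a coordinate that increases ends up at most $N\alpha$. During the turn of $u$, either $v=u$ is chosen at some time or $x(u)$ falls by $N\alpha$. In both cases $x(u)-y(u)\le N\alpha$ from then on. So all coordinates of $x-y$ are at most $N\alpha$ after the round.

Let $j\ge0$ be least with $2N2^j\eta\ge\Delta$, and run rounds with $\alpha=2^j\eta,\dots,2\eta,\eta$. In the end all coordinates of $x-y$ are at most $N\eta$. They sum to zero, so $\|x-y\|_1\le2N^2\eta$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $y$ minimize $h$, let $R\subseteq E$, and let $\lambda\ge0$. Let $y'$ be a minimizer of $x\mapsto h(x)-\lambda x(R)$ that is nearest to $y$ in the $\ell_1$-norm. Then $y'\ge y$ on $R$ and $y'\le y$ on $E\setminus R$.
\end{lemma}
\begin{proof}
Suppose that $y'(v)<y(v)$ for some $v\in R$, or that $y'(u)>y(u)$ for some $u\notin R$. Apply \eqref{eq:exc} at that element and use the minimality of $y$. We obtain a pair $u,v$ such that $y'+d_{uv}$ is nearer to $y$ and $h(y'+d_{uv})\le h(y')$. Since $v\in R$ or $u\notin R$, we have $d_{uv}(R)\ge0$. This contradicts the choice of $y'$.
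\end{proof}

\subsection{The algorithm}

We may assume that $f$ and $g$ have equal ranks. Let $E$ consist of two copies of $U$, so that $N=2m$. For $x=(x^{(1)},x^{(2)})\in\Z^E$ and $p\in\R^U$, put
\[
\pi x:=x^{(1)}+x^{(2)},\qquad h(x):=f(x^{(1)})+g(-x^{(2)})+\varepsilon\|x\|_2^2,\qquad h_p(x):=h(x)-\langle p,\pi x\rangle,
\]
where $\varepsilon>0$. The coordinates of $\pi x$ sum to zero for $x\in\dom h$. The quadratic term adds
\[
2\varepsilon\bigl(x(v)-y(v)+y(u)-x(u)-2\bigr)
\]
to the slack in \eqref{eq:exc}, so $h$ and $h_p$ are strict M-convex functions.

For all small $\varepsilon$, a minimizer of $h$ subject to $\pi x=0$ yields a minimizer $x^{(1)}$ of $f+g$. We analyze the algorithm for an arbitrary real $\varepsilon>0$, with bounds independent of $\varepsilon$. We run it with $\varepsilon$ as a symbol, comparing numbers $\alpha+\varepsilon\beta$ lexicographically. This run agrees with the run for every sufficiently small real $\varepsilon$.

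The algorithm keeps a scale $\delta$, a potential $p$, and a point $x\in\dom h$. A nonempty proper subset $S$ of $U$ is a \emph{wide cut} if $\pi x(u)-\pi x(v)\ge8N\delta$ for all $u\notin S$ and $v\in S$. We can find a wide cut, if one exists, by sorting $\pi x$. Let $\delta_0$ be the least power of two that is at least $8N^2$.

\begin{description}
\item[Step 0:] Let $\delta$ be the least power of two that is at least $\max\{\delta_0,8NL\}$. Let $p=0$, and let $x$ be any point of $\dom h$.
\item[Step 1:] While there is a wide cut $S$, do the following. Let $R\subseteq E$ consist of both copies of $S$, and compute
\[
\lambda:=\min\{s_\delta(h_p,x;u,v)\mid u\in E\setminus R,\ v\in R\}.
\]
If $\lambda=+\infty$, report infeasibility and stop. Otherwise add $\lambda$ to $p$ on $S$, and then replace $x$ by ${\rm Refine}(h_p,x,N\delta,\delta/\delta_0)$.
\item[Step 2:] If $\delta>\delta_0$, then halve $\delta$, replace $x$ by ${\rm Refine}(h_p,x,\delta,\delta/\delta_0)$, and go to Step~1.
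\item[Step 3:] Compute a minimizer of $h_p$ by Lemma~\ref{lem:known}(1), and finish by Lemma~\ref{lem:known}(2).
\end{description}

The analysis follows a point $y$, unknown to the algorithm, with the invariant
\begin{equation}\label{eq:inv}
y\text{ minimizes }h_p,\qquad\|x-y\|_1\le\delta/4.
\end{equation}
After Step~0 this holds for any minimizer $y$. Step~2 preserves it with the same $y$, by Lemma~\ref{lem:refine} and the inequality $2N^2\delta/\delta_0\le\delta/4$.

\begin{lemma}\label{lem:iter}
Suppose that \eqref{eq:inv} holds before an iteration of Step~1. If $\lambda=+\infty$, then no point of $\dom h$ is mapped to $0$ by $\pi$. Otherwise \eqref{eq:inv} holds after the iteration for a point $y'$ with $\|\pi y'\|_2^2\le\|\pi y\|_2^2-2N\delta^2$.
\end{lemma}
\begin{proof}
Let $x$ and $p$ denote the values before the iteration. Since $\delta/4<\delta-1$, Lemma~\ref{lem:slope}(2) shows that all slopes $s_\delta(h_p,x;u,v)$ are positive. In particular $\lambda>0$.

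Take a real $\lambda'$ with $0\le\lambda'\le\lambda$, and obtain $p'$ by adding $\lambda'$ to $p$ on $S$. Only the slopes with $u\notin R$ and $v\in R$ decrease, and they decrease by $\lambda'$. So all slopes of $h_{p'}$ at $x$ are nonnegative. Let $y'$ be a minimizer of $h_{p'}$ nearest to $y$. Lemma~\ref{lem:slope}(1) gives
\begin{equation}\label{eq:near}
\|y'-x\|_\infty\le N\delta,\qquad\text{and hence}\qquad\|\pi y'-\pi x\|_\infty\le2N\delta.
\end{equation}

Suppose that $\lambda=+\infty$. Choose $\lambda'$ so large that $y'$ maximizes $y'(R)=(\pi y')(S)$ over $\dom h$. Since $S$ is wide, \eqref{eq:near} shows that every entry of $\pi y'$ in $S$ is smaller than every entry outside $S$. The entries sum to zero, so $(\pi y')(S)<0$. This proves infeasibility.

Now let $\lambda'=\lambda<+\infty$. By \eqref{eq:near} and Lemma~\ref{lem:refine}, the new point satisfies \eqref{eq:inv} with $y'$ and $p'$. Put $\xi=\pi y'-\pi y$ and $D=\xi(S)$. By Lemma~\ref{lem:mono}, $\xi\ge0$ on $S$, $\xi\le0$ outside $S$, and $\|\xi\|_1=\|y'-y\|_1=2D$.

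The pair attaining $\lambda$ has slope zero for $h_{p'}$, so Lemma~\ref{lem:slope}(2) gives $\|y'-x\|_1\ge\delta-1$. Thus $2D\ge\delta-1-\delta/4\ge\delta/2$. By \eqref{eq:inv} and \eqref{eq:near}, we have $\|\xi\|_\infty\le3N\delta$. By \eqref{eq:inv} again, the entries of $\pi y$ outside $S$ exceed those in $S$ by at least $7N\delta$. Therefore
\[
\|\pi y'\|_2^2-\|\pi y\|_2^2=2\langle\pi y,\xi\rangle+\|\xi\|_2^2\le-14N\delta D+6N\delta D\le-2N\delta^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
When Step~1 ends, consecutive values of the sorted vector $\pi x$ differ by less than $8N\delta$, and the values sum to zero. Hence $\|\pi x\|_\infty\le4N^2\delta$ and $\|\pi y\|_\infty\le5N^2\delta$.

It follows that $\|\pi y\|_\infty\le10N^2\delta$ whenever Step~1 begins; the first time this holds because $\|\pi y\|_\infty\le2L$. So $\|\pi y\|_2^2\le50N^5\delta^2$ at that moment. By Lemma~\ref{lem:iter}, Step~1 has $O(N^4)$ iterations for each $\delta$. An iteration uses $O(N^3\log N)$ evaluations by Lemma~\ref{lem:refine}, and $\delta$ takes $O(\log L)$ values.

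In Step~3 we have $\delta=\delta_0=O(N^2)$, so $\|\pi y\|_1=O(N^5)$. The computed minimizer $z$ of $h_p$ satisfies $\|z-y\|_\infty\le1$, so $\|\pi z\|_1=O(N^5)$ too. Let $\hat f$ and $\hat g$ be $f$ and $g$ with the term $\varepsilon\|\cdot\|_2^2$ added. Then $z^{(1)}$ minimizes $\hat f-p$, the point $-z^{(2)}$ minimizes $\hat g+p$, and their distance is $\|\pi z\|_1$. Lemma~\ref{lem:known}(2) finishes with $O(N^7)$ evaluations.
\end{proof}

\section{Reducing $({\rm M}(\Gamma))$ to M-convex intersection}\label{sec:red}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Substitute $\sigma_ix_i$ for $x_i$. The objective becomes $F+G$, where $F(x)=\sum_if_i(\sigma_ix_i)$ and $G$ is the direct sum of the $g_j^\sigma$. By Lemma~\ref{lem:op}, $F$ is M-convex and $G$ is \Mn-convex.

Append one variable. In $G$ let it equal minus the sum of the other variables, and in $F$ fix it to minus the rank of $F$. We obtain two M-convex functions of $m+1$ variables with domains in $[-mL,mL]^{m+1}$. Theorem~\ref{thm:int} applies.
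\end{proof}

One family of interaction functions accounts for the problems of~\cite{IT} and for their nonlinear extensions. Here the whole of $V$ is a single block.

\begin{lemma}\label{lem:penalty}
Let $\varphi$ be an \Mn-convex function with $0\in\dom\varphi\subseteq\Z_+^V$ that is nondecreasing on $\Z_+^V$. Let $\sigma\in\{\pm1\}^n$ and $b\in\Z_+^V$, and define
\[
g(x_1,\dots,x_n):=\varphi\Bigl(\bigl(\textstyle\sum_i\sigma_ix_i-b\bigr)^+\Bigr)
\]
for vectors with coordinates in $[0,L]$. Then $0\in\dom g$, and $g^\sigma$ is \Mn-convex.
\end{lemma}
\begin{proof}
We have $g(0)=\varphi(0)$. By monotonicity, $\varphi(s^+)=\min\{\varphi(y)\mid y\ge s\}$. This function of $s$ is the infimal convolution of $\varphi$ with the indicator function of the nonpositive orthant, so it is \Mn-convex. From it, $g^\sigma$ arises by translation, splitting, and restriction to a box.
\end{proof}

\begin{proof}[Proof of the tractable cases of Theorem~\ref{thm:table}]
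Let $\mathbf 1$ be the all-ones vector. For $0$-$1$ vectors, $x_\wedge=(\sum_ix_i-(n-1)\mathbf 1)^+$. So Lemma~\ref{lem:penalty} and Theorem~\ref{thm:main}(1) let us minimize $\sum_if_i(x_i)+\varphi(x_\wedge)$ for valuated matroids $f_i$ and any $\varphi$ as in the lemma. The indicator function of the independent sets of a matroid gives $({\rm V}^n_{\mathcal I})$. For $w\ge0$, the function $\langle w,y\rangle$ on $\{y\in\Z_+^V\mid y(V)\le k\}$ gives $({\rm V}^n_\le(w))$. Taking $k=|V|$ gives $({\rm V}^n_*(w))$.

Next let $n=2$ and $w\le0$, and let $r_1$ be the rank of $f_1$. We have $x_\wedge=x_1-(x_1-x_2)^+$. If $k>r_1$, then $({\rm M}^2_\ge(w))$ is infeasible. Otherwise add $\langle w,x_1\rangle$ to $f_1$, and use $\sigma=(1,-1)$, $b=0$, and $\varphi(y)=-\langle w,y\rangle$ on $\{y\in\Z_+^V\mid y(V)\le r_1-k\}$. This solves $({\rm M}^2_\ge(w))$ with $L=r$. Taking $k=0$ solves $({\rm M}^2_*(w))$. The valuated matroid versions are special cases.

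If $|W|=1$, the weight term depends only on $|x_\wedge|$. For two valuated matroids, we then solve $({\rm V}^2_=(0))$ for every admissible size by \cite[Theorem~1]{IT}. Finally, $({\rm M}^n_*(0))$ consists of $n$ separate minimizations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The upper bound was just obtained. For the lower bound, fix $v_0\in V$ and put $\ell=\lfloor r/(|V|-1)\rfloor$. For $a\in\{0,\dots,\ell\}^{V\setminus\{v_0\}}$, let $f_1(x)=x(v_0)$ on
\[
\{x\in\Z_+^V\mid x(V)=r,\ x(v)\le a(v)\text{ for all }v\ne v_0\}.
\]
This function is M-convex, its domain contains $r\chi_{v_0}$, and its unique minimizer agrees with $a$. Take $k=0$, $w=0$, and a fixed $f_2$. An evaluation of $f_1$ at a given point has at most two possible answers, while the algorithm must be able to produce $(\ell+1)^{|V|-1}$ different outputs.
\end{proof}

Hochbaum~\cite{Hoc} proved a related lower bound for separable convex resource allocation, in the comparison and algebraic tree models.

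\section{The hardness of $({\rm M}(\Gamma))$ and $({\rm M}^n_{\bowtie}(w))$}\label{sec:hard}

\subsection{Switches and couplers}

Let $g$ have a nonempty finite domain. A \emph{switch} of $g$ is a triple $(a,b,p)$ such that $a$ and $b$ are distinct points of $\dom g$ and are the only minimizers of $g-p$ on the smallest box containing them. Its \emph{direction} is $b-a$. Shao and Xu~\cite{SX} use such pairs to define valuated jump systems, extending the valuated delta-matroids of~\cite{CCLV}. We need the following counterpart for \Mn-convexity.

\begin{lemma}\label{lem:switch}
A function $g$ with nonempty finite domain is \Mn-convex if and only if the direction of every switch is a root.
\end{lemma}
\begin{proof}
If $g$ is \Mn-convex, then $\{a,b\}$ is an \Mn-convex set by Lemma~\ref{lem:op}. The exchange axiom forces $b-a$ to be a root.

Conversely, fix $p$ and let $Q$ be the set of minimizers of $g-p$. Let $a$ and $b$ be consecutive points of $Q$ on an edge of $\conv Q$. After a small perturbation of $p$, the minimizers are exactly the points of $Q$ on this edge. The line through $a$ and $b$ meets their box only in the segment between them, so $a$ and $b$ form a switch. Hence each edge is parallel to a root, and all of its integer points belong to $Q$.

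By Lemma~\ref{lem:char}, it remains to show that every integer point $z$ of $\conv Q$ belongs to $Q$. We use induction on the number of variables, the case of one variable being settled above. Let $H$ be the hyperplane on which the first variable has the same value as in $z$. A vertex of $H\cap\conv Q$ is either a vertex of $\conv Q$ or the point where $H$ crosses an edge. Edges have integral ends and root directions, so such a point is integral and lies in $Q$. Thus $z\in\conv(Q\cap H)$. Now $Q\cap H$ is the set of minimizers of $g-p$ on $H$, and every switch of $g|_H$ gives a switch of $g$. By induction, $z\in Q$.
\end{proof}

Consider a switch of an interaction function, whose coordinates are pairs $(i,u)\in[n]\times U$. At $(i,u)$ place $|b(i,u)-a(i,u)|$ \emph{terminals} of \emph{color} $i$. They are positive if $b(i,u)>a(i,u)$, and negative otherwise.

A set of terminals, called \emph{active}, \emph{encodes} the point obtained from $\min\{a,b\}$ by adding one for each active terminal at its coordinate. All encoded points lie in the box of the switch. The point $a$ is encoded only by the set of negative terminals, and $b$ only by the set of positive terminals. These two sets are the \emph{states} of the switch.

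A \emph{coupler} consists of finitely many copies of switches, some disjoint pairs of equally colored terminals called \emph{links}, and two further terminals of equal color called \emph{outputs}. We require that exactly two choices of states leave exactly one active terminal in every link. In one of them, called \emph{on}, both outputs must be active. In the other, called \emph{off}, neither may be.

\begin{lemma}\label{lem:coupler}
If $\Gamma$ is not twisted \Mn-convex, then a coupler can be built from switches of members of $\Gamma$.
\end{lemma}
\begin{proof}
We use a chain of switches with one link between consecutive members. The state of the first member determines all the others, so there are exactly two admissible choices of states.

Suppose that some switch has three terminals $\tau_1,\tau_2,\tau_3$, and possibly more. Take three copies of it. Link the terminals $\tau_2$ of the first and second copies, and the terminals $\tau_3$ of the second and third. The first and third copies are then in the same state, and their terminals $\tau_1$ serve as outputs.

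Now suppose that every switch has at most two terminals. Form a graph on $[n]$, with loops allowed, in which each switch with two terminals is an edge between their colors. Call the edge \emph{odd} if the terminals have the same sign, and \emph{even} otherwise.

Assume that every closed walk has an even number of odd edges. Then there is $\sigma\in\{\pm1\}^n$ such that an edge $ij$ is odd exactly when $\sigma_i\ne\sigma_j$. All switch directions of all $g^\sigma$ are then roots. By Lemma~\ref{lem:switch}, this contradicts the hypothesis.

So some closed walk, say of length $\ell$, has an odd number of odd edges. Take a new copy of the corresponding switch for each step. Link the exit terminal of each step but the last to the entry terminal of the next. The two remaining terminals have the same color. Along the chain, activity is reversed at each of the $\ell-1$ links and at each even edge. The number of even edges is congruent to $\ell-1$ modulo two. Hence the remaining terminals are active together, and they serve as outputs.
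\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $2q$ copies of a fixed coupler. Give each switch its own block, carrying the corresponding member of $\Gamma$, and let $V$ be the union of the blocks. Then $|V|=\Theta(q)$.

Let $\F$ be any family of $q$-subsets of $[2q]$. For $Q\subseteq[2q]$, let $O(Q)$ be the set of outputs of the couplers in $Q$. Following~\cite{Lov,JK}, define a matroid $M_\F$ on the $4q$ outputs. Its bases are all $2q$-sets except the sets $O(Q)$ with $|Q|=q$ and $Q\notin\F$. The exchange axiom holds because no two excluded sets differ by a single exchange. For the same reason, all smaller sets are independent. So an independence test needs at most one membership query to $\F$.

For each color $i$, let $M_i$ be the direct sum of the following matroids:
\begin{itemize}
\item a uniform matroid of rank one on each link of color $i$;
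\item $M_\F$, if the outputs have color $i$;
\item a uniform matroid on the other terminals of color $i$, whose rank is the number of them that are active when $q$ couplers are on and $q$ are off.
\end{itemize}
Let $B_i\subseteq\Z_+^V$ be the set of vectors encoded by bases of $M_i$. It arises by aggregation and translation, so it is M-convex. On $B_i$, let $f_i$ be minus the sum of the color-$i$ parts of the linear functions $p$ of the switches. Choosing one output from each coupler gives a point of $B_i$ that does not depend on $\F$.

The objective is the sum of $g-p$ over all switches, and each block ranges within the box of its switch. Call a solution \emph{perfect} if every block equals $a$ or $b$. If a perfect solution exists, then the optimal solutions are exactly the perfect ones.

In a perfect solution every switch is in a state, and the links force every coupler to be on or off. The active outputs then form a base $O(Q)$ of $M_\F$, so $Q\in\F$. Conversely, if $Q\in\F$, then turning on exactly the couplers in $Q$ gives a base of each $M_i$ and a perfect solution. Thus solving the instance decides whether $\F\ne\emptyset$.

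To evaluate $f_i$, we ask whether $M_i$ has a base with a prescribed number of terminals at each coordinate. This is matroid intersection with a partition matroid~\cite{Edm}, so it takes polynomial time and $\poly(q)$ queries to $\F$. Distinguishing $\F=\emptyset$ from a family consisting of one uniformly random set takes $\Omega(\binom{2q}{q})$ queries, even with bounded error. Hence $4^q/\poly(q)$ evaluations are necessary.

If $\Gamma$ is rational-valued, each $p$ can be chosen rational, because it is subject to finitely many rational linear conditions. Taking for $\F$ the $q$-cliques of a graph on $2q$ vertices proves NP-hardness.
\end{proof}

\begin{proof}[Proof of the hard cases of Theorem~\ref{thm:table}]
Let $\mu_c(t):=c\min\{t_1,\dots,t_n\}$. We take its domain to be $\{0,1\}^n$ for the problems ${\rm V}$ and $\{0,1,2\}^n$ for the problems ${\rm M}$. Let $\Lambda$ be $\{0\}$, $\R_+$, $\R_-$, or $\R$ according as $\bowtie$ is $*$, $\le$, $\ge$, or $=$.

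For $\lambda\in\Lambda$, we can solve the unconstrained problem with weights $w+\lambda\mathbf 1$ as follows. Solve the constrained problem with weights $w$ for every $k$, and keep the solution that is best for $w+\lambda\mathbf 1$. Indeed, let $x^*$ be an unconstrained optimum and let $x$ be the solution found for $k=|x^*_\wedge|$. Then $x$ is no worse than $x^*$ for $w$, and $\lambda|x_\wedge|\le\lambda k$.

Put $\Gamma_\lambda:=\{\mu_{c+\lambda}\mid c\in W\}$. In the hard instances of $({\rm M}(\Gamma_\lambda))$ constructed above, the coordinates of $\dom f_i$ are at most $1$ (for ${\rm V}$) or $2$ (for ${\rm M}$). So they are unconstrained instances of the required type, and only $O(|V|)$ values of $k$ are needed. It suffices to find $\lambda\in\Lambda$ such that $\Gamma_\lambda$ is not twisted \Mn-convex. We apply Lemma~\ref{lem:switch} to three kinds of switches.
\begin{itemize}
\item Let $n=2$. On $\{0,1\}^2$, the minimizers of $\mu_c-c(t_1+t_2)/2$ are $(1,0),(0,1)$ if $c>0$, and $(0,0),(1,1)$ if $c<0$. The first switch forces $\sigma_1=\sigma_2$ and the second forces $\sigma_1\ne\sigma_2$. So the problem is hard if $W+\lambda$ contains numbers of both signs.
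\item Let $n\ge3$ and $c<0$. On $\{0,1\}^n$, the minimizers of $\mu_c-c\sum_it_i/n$ are $0$ and $\mathbf 1$. No choice of signs makes $\mathbf 1$ a root. So the problem is hard if $W+\lambda$ contains a negative number.
\item For the problems ${\rm M}$, let $c>0$ and fix $t_2=\dots=t_n=1$. The minimizers of $\mu_c-ct_1/2$ are $t_1=0$ and $t_1=2$, and $\pm2\chi_1$ is not a root. So the problem is hard if $W+\lambda$ contains a positive number.
\end{itemize}
For ${\rm V}$ with $n=2$, we need $c,c'\in W$ and $\lambda\in\Lambda$ with $c<-\lambda<c'$. These exist exactly outside the first row of the table. The second item gives the second row, the third item gives the third row, and the two together give the fourth. In all cases $\lambda$ can be chosen rational.
\end{proof}

For the problems left open in~\cite{IT}, the construction gives sharper bounds.

\begin{corollary}\label{cor:open}
Let $\nu$ be the smaller of the numbers of positive and of negative entries of $w$.
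\begin{enumerate}
\item[{\rm(1)}] Problem $({\rm V}^2_*(w))$ can be solved in $2^\nu\gamma\poly(|V|)$ time, and $2^\nu/\poly(|V|)$ evaluations are necessary.
\item[{\rm(2)}] Problem $({\rm V}^2_=(w))$ needs $2^{|V|/2}/\poly(|V|)$ evaluations, even for $w\in\{0,1\}^V$.
\end{enumerate}
The lower bounds, and NP-hardness, hold for modular costs on the bases of two matroids, one of which is a partition matroid.
\end{corollary}
\begin{proof}
For $\{\mu_{1/2},\mu_{-1/2}\}$, a coupler consists of one element $u$ of negative weight and one element $v$ of positive weight, linked in color~$2$. It enforces $x_1(u)=x_2(u)=1-x_2(v)=x_1(v)$. Thus $|V|=4q$ and $\nu=2q$, the first matroid is $M_\F$, and the second is a partition matroid. This gives the lower bound in~(1). Taking $\lambda=-1/2$ gives~(2).

For the upper bound, enumerate the values of $x_1$ on the smaller sign class. A point of $\dom f_1$ with these values, if there is one, is found by the greedy algorithm. Once they are fixed, the interaction on this class is linear in $x_2$ and can be added to $f_2$. The remaining weights have one sign, so Theorem~\ref{thm:table} applies.
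\end{proof}

\section{Applications}\label{sec:app}

\subsection{Diagonal interaction costs on linear matroids}

Lendl, \'Custi\'c, and Punnen~\cite{LCP} studied the minimization of
\begin{equation}\label{eq:copic}
w_1(X_1)+w_2(X_2)+w(X_1\cap X_2)
\end{equation}
over bases $X_1$ and $X_2$ of two matroids, with modular $w_1,w_2,w$. They solved it when $w_1=w_2=0$, and when both matroids are partition matroids. Iwamasa and Takazawa~\cite{IT} solved it when $w$ has one sign. By Corollary~\ref{cor:open}, the general problem is intractable. Representability, however, makes the sign condition unnecessary.

In \emph{weighted linear matroid parity}, the columns of a matrix are partitioned into weighted pairs, called lines. One seeks a column basis of minimum weight that is a union of lines. Iwata and Kobayashi~\cite{IK} solve this problem in strongly polynomial time over a fixed finite field, and in polynomial time over the rationals.

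\begin{theorem}
Let two matroids be given by matrices over the same field. For arbitrary $w_1,w_2,w$, the function \eqref{eq:copic} can be minimized in strongly polynomial time over a fixed finite field, and in polynomial time over the rationals. In particular, the problem for two spanning trees is strongly polynomial.
\end{theorem}
\begin{proof}
We may assume that the $i$-th matrix has full row rank $r_i$. Let $a_i(v)$ be its columns. Let $V'$ be $V$, with one new element added if necessary to make $r_1+r_2+|V'|$ even. We work in the direct sum of the two column spaces and a space with basis $(e_v)_{v\in V'}$.

For each $v\in V$, create the lines
\[
\{a_1(v),e_v\},\qquad\{a_2(v),e_v\},\qquad\{a_1(v),a_2(v)\},
\]
of weights $w_1(v)$, $w_2(v)$, and $w_1(v)+w_2(v)+w(v)$, respectively. For distinct $u,v\in V'$, create a line $\{e_u,e_v\}$ of weight zero.

Given a basis that is a union of lines, let $X_i$ be the set of $v$ for which $a_i(v)$ is used. Then $X_i$ is a base of the $i$-th matroid. Any two of the three lines of $v$ share a vector, so at most one is used. Hence the weight equals \eqref{eq:copic}.

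Conversely, bases $X_1$ and $X_2$ determine lines of the first three kinds. These leave $|V'|-|X_1\triangle X_2|$ of the vectors $e_v$ unused. This number is even, so lines of weight zero complete the basis.
\end{proof}

\subsection{Matroid congestion games}

In the model of \cite[Section 7.3]{IT}, a socially optimal state minimizes
\[
\sum_{i=1}^n f_i(x_i)+\sum_{v\in V}c_v\Bigl(\sum_{i=1}^nx_i(v)\Bigr),
\]
where the $f_i$ are valuated matroids and $c_v(t)$ is the total congestion cost of $t$ users of $v$. That paper gives a polynomial algorithm for convex $c_v$. Its convexity hypothesis cannot be relaxed by even one function.

\begin{corollary}
Fix $n\ge3$ and any function $c\colon\{0,\dots,n\}\to\R$ that is not convex. Then the above minimization needs $2^{\Omega(|V|)}$ evaluations, even if $c_v=c$ for all $v$.
\end{corollary}
\begin{proof}
Choose $t$ with $c(t-1)+c(t+1)<2c(t)$. For any two players $i\ne j$, fix $t-1$ of the other variables to $1$ and the rest to $0$. Subtracting the linear function with slope $(c(t+1)-c(t-1))/2$ in both free variables gives a switch with direction $\chi_i+\chi_j$. This forces $\sigma_i\ne\sigma_j$ for all pairs, which is impossible. Apply Theorem~\ref{thm:main}(2).
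\end{proof}

\section{Discussions}\label{sec:disc}

Theorems~\ref{thm:main} and~\ref{thm:table} determine which problems are polynomially solvable in the value oracle model, and Theorem~\ref{thm:log} determines the dependence on the rank. Two questions remain.

The first is the dependence on the dimension. The coefficient of $\log r$ in Theorem~\ref{thm:log} lies between $\Omega(|V|)$ and $O(|V|^7\log|V|)$, and we have not closed this gap.

The second concerns explicitly represented matroids, to which our lower bounds do not apply. In the reduction of Section~\ref{sec:app}, $|X_1\cap X_2|$ is the number of lines of the third kind. So $({\rm V}^2_=(w))$ for linear matroids with modular costs is a case of weighted linear matroid parity with an exact count of marked lines. We do not know whether this case is polynomially solvable for weights written in binary.

\end{document}
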